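\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\PSU}{\textup{PSU}}
\newcommand{\Sz}{\textup{Sz}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Out}{\textup{Out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Point regular groups of quadrangles and hexagons]{On finite generalized quadrangles and hexagons with a point regular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

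\begin{abstract}
We prove three nonexistence results for groups acting regularly on the points of a finite thick generalized polygon: (1) there is no such group for a quadrangle of order $s$, whatever the parity of $s$; (2) there is none for a quadrangle of order $(u^2,u^3)$, and no solvable one for a quadrangle of order $(u^3,u^2)$; (3) there is none for a hexagon of order $s$. For even $s$, the first result is Ghinelli's conjecture, which was proved by Feng and by Ott. We obtain it for every $s$, and for every strongly regular graph with the same parameters.
\end{abstract}

\maketitle

\section{Introduction}

A generalized polygon is a point-line geometry whose incidence graph is connected, with diameter at least $3$ and girth twice the diameter. For diameter $3,4,6,8$ one speaks of projective planes and of generalized quadrangles, hexagons and octagons. The polygon has order $(s,t)$ if its lines have $s+1$ points and its points lie on $t+1$ lines, and it has order $s$ if $t=s$. All polygons in this paper are finite and thick, that is, $s,t\ge2$. The collinearity graph of a generalized quadrangle of order $(s,t)$ is strongly regular with parameters
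\begin{equation}\label{eqn_srg}
\big((s+1)(st+1),\ s(t+1),\ s-1,\ t+1\big).
\end{equation}
Our references for this material are \cite{BCN,FGQ}. A group of automorphisms is point regular if it is sharply transitive on the points.

Every finite Desarguesian projective plane has a point regular group. For quadrangles such groups are much rarer. The classical quadrangles and their duals have orders $(q,q)$, $(q,q^2)$, $(q^2,q)$, $(q^2,q^3)$ and $(q^3,q^2)$, and Bamberg and Giudici \cite{BG} showed that only $Q(5,2)$ and $Q(5,8)$ among them have a point regular group. It is natural to ask how much of this is forced by the order alone.

Ghinelli \cite{Ghinelli} conjectured in 1992 that a quadrangle of even order $s$ has no point regular group. This was proved independently by Feng \cite{Feng} and Ott \cite{Ott}. In that case the group has odd order, so it is solvable. Yoshiara \cite{Yoshiara} excluded the order $(u^2,u)$. Swartz \cite{Swartz} considered the order $(u^2,u^3)$, and odd orders $s$ with $3\nmid s+1$, and showed that a point regular group has no nonabelian minimal normal subgroup in these cases. Nelson and Swartz \cite{NS} extended Ott's character theoretic method to partial difference sets and derived further restrictions from it. The introduction of \cite{DF} gives a recent account of the subject. As far as we know, the case of odd $s$ and the case $(u^2,u^3)$ have remained open. For hexagons of order $s$, van Dam and Jazaeri \cite{vDJ} found congruence conditions on $s$ when a group is regular on both the points and the lines.

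Our main result removes the parity hypothesis from the theorem of Feng and Ott, and needs only the parameters of the collinearity graph. We also settle the order $(u^2,u^3)$ and the hexagons of order $s$.

\begin{thm}\label{thm_main}
Let $s\ge2$. No Cayley graph is strongly regular with parameters
\[
\big((s+1)(s^2+1),\ s(s+1),\ s-1,\ s+1\big).
\]
In particular, no generalized quadrangle of order $s$ has a point regular group.
\end{thm}

\begin{thm}\label{thm_u}
Let $u\ge2$ be an integer.
\begin{enumerate}
\item[(1)] No generalized quadrangle of order $(u^2,u^3)$ has a point regular group.
\item[(2)] No generalized quadrangle of order $(u^3,u^2)$ has a solvable point regular group. If $u$ is even, it has no point regular group at all.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_hex}
No generalized hexagon of order $s$ has a point regular group.
\end{thm}

\begin{corollary}\label{cor_poly}
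A finite thick generalized polygon of order $s$ with a point regular group is a projective plane. The same is true of a finite thick generalized polygon whose incidence graph is a Cayley graph.
\end{corollary}

Thus the question is answered for $s=t$. For the other classical orders our answer is incomplete. Together with \cite{Yoshiara}, the theorems leave the order $(q,q^2)$, where examples exist for $q=2$ and $q=8$, and nonsolvable groups for the order $(q^3,q^2)$ with $q$ odd. We do not decide these two cases.

The paper is organized as follows. In Section 2 we show that the characters afforded by the eigenspaces of the collinearity graph vanish on many elements, which bounds the centralizers of those elements. The idea of working at primes that do not divide the differences of the eigenvalues is due to Ott \cite{Ott}, cf. \cite[Section~3]{NS}; we use it in the form of projective characters. Section 3 contains the proof of Theorem \ref{thm_main}. For odd $s$ the prime $2$ divides all these differences, and a separate $2$-adic argument is needed. We then reduce to an almost simple group and apply the classification of finite simple groups. Theorems \ref{thm_u} and \ref{thm_hex} are proved in Sections 4 and 5, and do not need the full classification.

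For group theory and character theory we follow \cite{Asch,Isaacs}. Let $\pi$ be a set of primes, with complement $\pi'$. We write $a_\pi$ for the $\pi$-part of an integer $a$, and call an element $\pi$-singular if a prime in $\pi$ divides its order. For a group $G$, we set $G^\#=G\setminus\{1\}$ and write $g^G$ for the conjugacy class of $g$. The largest normal $\pi$-subgroup is $O_\pi(G)$, the Fitting subgroup is $F(G)$, and the product of the components is $E(G)$. Recall that $F(G)E(G)$ contains its centralizer. Groups of odd order are solvable \cite{FT}, and we use this without further mention.

\section{The characters of a point regular group}

Let $G$ be a finite group and let $\Delta\subseteq G^\#$ be closed under inversion. Let $\Gamma$ be the Cayley graph on $G$ in which $x$ and $y$ are adjacent when $xy^{-1}\in\Delta$. If $G$ is a point regular group of a polygon, we identify the points with $G$ so that $G$ acts by right multiplication, and the collinearity graph then has this form. We identify a subset of $G$ with its sum in $\C[G]$, so the adjacency matrix of $\Gamma$ is left multiplication by $\Delta$.

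Suppose that $\Gamma$ is connected and that its distinct eigenvalues $\theta_0=|\Delta|,\theta_1,\ldots,\theta_r$ are integers. The eigenspace for $\theta_j$ is $e_j\C[G]$, where $e_j$ is the idempotent
\[
e_j:=\prod_{i\ne j}\frac{\Delta-\theta_i}{\theta_j-\theta_i}\in\Q[G].
\]
Let $\chi_j$ be the character of $G$ afforded by this eigenspace. It is integer valued. Since $\chi_0$ is principal and $\sum_j\chi_j$ is the regular character, we have
\begin{equation}\label{eqn_sum}
\chi_1(g)+\cdots+\chi_r(g)=-1\quad\textup{for } g\in G^\#.
\end{equation}
As in Benson's lemma \cite[1.9.1]{FGQ}, computing the trace of $y\mapsto\Delta yg$ in two ways gives
\begin{equation}\label{eqn_Phi}
\Phi(g):=|C_G(g)|\cdot|g^G\cap\Delta|=\sum_{j=0}^r\theta_j\chi_j(g).
\end{equation}

\begin{lemma}\label{lem_proj}
Fix $j$, and let $p$ be a prime that divides none of the differences $\theta_j-\theta_i$, $i\ne j$. Then $\chi_j$ vanishes on the $p$-singular elements of $G$.
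\end{lemma}
\begin{proof}
The idempotent $e_j$ lies in $\Z_p[G]$, where $\Z_p$ is the ring of $p$-adic integers. Hence $\chi_j$ is afforded by the projective module $e_j\Z_p[G]$. The character of a projective $\Z_p[G]$-module is zero on $p$-singular elements \cite[Section~16.2]{Serre}.
\end{proof}

From here to the end of Section 4, the graph $\Gamma$ is strongly regular with parameters \eqref{eqn_srg}, where $s,t\ge2$. Thus $\theta_1=s-1$ and $\theta_2=-t-1$. We set $\chi:=\chi_2$ and define two sets of primes:
\[
\sigma:=\{p:\ p\mid st+1,\ p\nmid s+t\},\qquad \tau:=\{p:\ p\mid s+1,\ p\nmid s+t\}.
\]
Since $(s+1)(t+1)=(st+1)+(s+t)$, no prime in $\sigma$ divides $s+1$ and no prime in $\tau$ divides $st+1$. For quadrangles, part (4) of the next lemma is \cite[Lemma~6]{Yoshiara}.

\begin{lemma}\label{lem_basic}
Let $g\in G^\#$.
\begin{enumerate}
\item[(1)] We have $\chi(1)=\frac{s^2(st+1)}{s+t}$ and $\Phi(g)=st+1-(s+t)\chi(g)$.
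\item[(2)] If $g$ is $\sigma$-singular, then $\chi(g)=0$ and $|C_G(g)|$ divides $st+1$. If $g$ is $\tau$-singular, then $\chi(g)=-1$ and $\Phi(g)=(s+1)(t+1)$. In particular, $g$ cannot be both.
\item[(3)] Every normal $\sigma$-subgroup $N$ of $G$ satisfies $|N|\equiv1\pmod{s+1}$.
\item[(4)] Suppose that $d:=\gcd(s,t)>1$. Then $g^G$ meets $\Delta$, and $g^G\subseteq\Delta$ if $|g^G|\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The second formula follows from \eqref{eqn_sum} and \eqref{eqn_Phi}. The first follows from $\Phi(1)=0$ and $1+\chi_1(1)+\chi(1)=|G|$.

(2) We have $\theta_0-\theta_1=st+1$, $\theta_0-\theta_2=(s+1)(t+1)$ and $\theta_1-\theta_2=s+t$. So Lemma \ref{lem_proj} applies to $\chi_2$ if $p\in\sigma$, and to $\chi_1$ if $p\in\tau$. Now use (1), \eqref{eqn_sum} and the fact that $|C_G(g)|$ divides $\Phi(g)$.

(3) By (2), each nontrivial class of $G$ in $N$ has size divisible by $|G|/(st+1)=s+1$.

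(4) Both $\Phi(g)$ and $|G|$ are congruent to $1$ modulo $d$, and $|G|\cdot|g^G\cap\Delta|=|g^G|\cdot\Phi(g)$. Hence $g^G\cap\Delta$ is nonempty and $d$ divides $|g^G\setminus\Delta|$.
\end{proof}

\begin{lemma}\label{lem_psi}
Suppose that $G$ has a normal Hall $\sigma$-subgroup $N$, and let $H$ be a complement to $N$. Then $\psi(h):=\chi(h)/|C_N(h)|$ is an integer valued character of $H$ with no principal constituent.
\end{lemma}
\begin{proof}
The character of $H$ on the $N$-fixed vectors of $e_2\C[G]$ is $h\mapsto|N|^{-1}\sum_{x\in N}\chi(xh)$. It is rational valued, and has no principal constituent because $\chi$ has none. By the Schur--Zassenhaus theorem in $N\la h\ra$, the $\sigma'$-elements of the coset $Nh$ are the $[N:C_N(h)]$ conjugates of $h$ under $N$. The character $\chi$ vanishes on the rest of the coset, and the formula follows.
\end{proof}

\section{Generalized quadrangles of order $s$}

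Throughout this section $t=s$. Then $\sigma$ and $\tau$ consist of the odd prime divisors of $s^2+1$ and $s+1$ respectively, and every prime in $\sigma$ is congruent to $1$ modulo $4$. Set $\epsilon:=\gcd(2,s+1)$ and
\[
n:=|G|_\sigma=(s^2+1)/\epsilon,\qquad M:=|G|_{\sigma'}=\epsilon(s+1).
\]
By Lemma \ref{lem_basic}, we have $\Phi(g)=s^2+1-2s\chi(g)$ for $g\ne1$, and
\begin{equation}\label{eqn_cent}
|C_G(x)|_{\sigma'}\le2\quad\textup{for every $\sigma$-element } x\ne1.
\end{equation}

\subsection{The normal subgroups of $G$}

Lemma \ref{lem_proj} says nothing about the prime $2$, and the next lemma takes its place. The argument is of the kind used for partial augmentations of torsion units in group rings, cf. \cite{Hertweck}.

\begin{lemma}\label{lem_four}
If $g$ is a $\sigma'$-element of order greater than $2$, then $\chi(g)=-1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_basic} (2), we may assume that $g$ has order $2^j$ with $j\ge2$. Then $s$ is odd. Comparing the two sides on each eigenspace, we find that
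\[
U:=2e_1-1=\frac1s\Big(\Delta+1-\frac{s+1}{s^2+1}\,G\Big).
\]
Since $s+1$ is even and $s^2+1\equiv2\pmod4$, the element $U$ lies in $\Z_2[G]$. Also $U^2=1$.

Let $\gamma$ be the map $y\mapsto Uyg$ on $\Z_2[G]$. It has order $2^j$ and trace $2\chi_1(g)$, and $\gamma^{2^{j-1}}$ is right multiplication by an involution of $G$. Hence on $\F_2[G]$ we have $(\gamma-1)^{2^j}=0$, while $(\gamma-1)^{2^{j-1}}$ has rank $|G|/2$. This forces every Jordan block of $\gamma$ on $\F_2[G]$ to have size $2^j$. So $\F_2[G]$ is free over $\F_2[\la\gamma\ra]$, and therefore $\Z_2[G]$ is free over $\Z_2[\la\gamma\ra]$. Thus $\gamma$ has trace $0$, and $\chi(g)=-1$ by \eqref{eqn_sum}.
\end{proof}

\begin{lemma}\label{lem_Osigma}
We have $O_\sigma(G)=1$.
\end{lemma}
\begin{proof}
Suppose not, and let $N$ be a minimal normal subgroup of $G$ contained in $O_\sigma(G)$. It has odd order, so it is elementary abelian. By Lemma \ref{lem_basic} (3), the integer $(s^2+1)/|N|$ is less than $s+1$ and congruent to $2$ modulo $s+1$, so it equals $2$. Hence $s$ is odd and $|N|=n$. Let $H$ and $\psi$ be as in Lemma \ref{lem_psi}, so that $|H|=2(s+1)$ and $\psi(1)=s$.

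If $h\in H$ has order greater than $2$, then $C_N(h)=1$ by \eqref{eqn_cent}, and so $\psi(h)=-1$ by Lemma \ref{lem_four}. If $z\in H$ is an involution, then $\psi(z)\equiv\psi(1)\pmod 2$, so $\psi(z)$ is odd. Let $I$ be the set of involutions $z\in H$ with $\psi(z)>0$. Since $\psi$ sums to zero on $H$, we have $\sum_{h\ne1}(\psi(h)+1)=s+1$, and therefore
\begin{equation}\label{eqn_I1}
\sum_{z\in I}(\psi(z)+1)\ge s+1.
\end{equation}
On the other hand, $\Phi(z)\ge0$ gives
\begin{equation}\label{eqn_I2}
0<\psi(z)\cdot|C_N(z)|=\chi(z)\le\frac{s-1}2\quad\textup{for } z\in I.
\end{equation}
We derive a contradiction in two steps.

(i) We show that $|I|\le3$. For $z\in I$ we have $|C_N(z)|<\sqrt n$ by \eqref{eqn_I2}, so the subgroup $[N,z]$ of elements inverted by $z$ has order greater than $\sqrt n$. Hence distinct $z,w\in I$ invert a common element of $N^\#$. This element is centralized by $zw$, so $zw$ is an involution by \eqref{eqn_cent}. It follows that $\la I\ra$ is an elementary abelian $2$-group. Such a group has a common eigenvector in $N$, and the stabilizer of this vector has index at most $2$. By \eqref{eqn_cent} we get $|\la I\ra|\le4$.

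(ii) We show that $C_N(z)\ne1$ for $z\in I$. Suppose that $C_N(z)=1$, so that $z$ inverts $N$. The group $C:=C_H(N)$ has order at most $2$, and $z$ is central modulo $C$. We claim that $z\in Z(H)$. This is clear if $C=1$, so let $|C|=2$. Then $C$ is central, and $[H:C_H(z)]\le2$. By \eqref{eqn_cent}, each element of $H\setminus C$ acts on $N$ without nontrivial fixed points. So an involution of $H/C$ inverts $N$, and $zC$ is the only one. Thus every $2$-element of $H\setminus C$ has a power in $zC$, and hence commutes with $z$. Therefore $C_H(z)$ contains a Sylow $2$-subgroup of $H$, which proves the claim.

Now $|H|=2(s+1)$ divides $\Phi(z)=(s+1)^2-2s(\chi(z)+1)$. It also divides $(s+1)^2$, so $s+1$ divides $\chi(z)+1$. This contradicts \eqref{eqn_I2}.

By (ii) we have $|C_N(z)|\ge5$ for $z\in I$, and so $\psi(z)\le(s-1)/10$. Then (i) and \eqref{eqn_I1} give $s+1\le3(s+9)/10$, which is false for $s\ge3$.
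\end{proof}

\begin{lemma}\label{lem_as}
The integer $s$ is odd and at least $7$. The group $K:=O_{\sigma'}(G)$ has order at most $2$, and $G/K$ is almost simple with a socle that is not a $\sigma'$-group.
\end{lemma}
\begin{proof}
If $s=3$ or $5$, then $|G|=8\cdot5$ or $12\cdot13$, and Sylow's theorem contradicts Lemma \ref{lem_Osigma}. For all other $s$ we have $n>M$. By \eqref{eqn_cent}, a $\sigma'$-element of order greater than $2$ has class size divisible by $n$, so it cannot lie in $K$. Hence $K$ is an elementary abelian $2$-group, and $F(G)=K$ by Lemma \ref{lem_Osigma}. If $s$ is even, then $|G|$ is odd and $F(G)=1$, which is impossible. So $s$ is odd and $s\ge7$.

Suppose that $|K|\ge4$. Let $P$ be a Sylow $p$-subgroup of $G$ with $p\in\sigma$. For $x\in P^\#$ we have $|C_K(x)|\le2$, and $|C_K(x)|\equiv|K|\equiv|C_K(P)|\pmod p$. Hence $C_K(x)=C_K(P)$, so $P$ is semiregular on $K\setminus C_K(P)$ and $|P|$ divides $|K|-1$ or $|K|-2$. As $n$ is odd, it follows that
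\[
n\ \textup{ divides }\ (|K|-1)(|K|/2-1).
\]
If $|K|\le s+1$, this product is positive and less than $n$. Otherwise $|K|=2(s+1)$ and the product is $(2s+1)s$; but $n$ is coprime to $s$ and exceeds $2s+1$. Both cases are impossible, so $|K|\le2$ and $K$ is central.

Since $G\ne K$, we have $E(G)\ne1$. No component is a $\sigma'$-group, because the product of such components would lie in $K$. Distinct components commute and have orders divisible by $4$, so by \eqref{eqn_cent} there is only one component $X$. Then $Z(X)\le K$ and $C_G(X)=C_G(KX)=K$. Thus $G/K$ is almost simple with socle $X/Z(X)$.
\end{proof}

\subsection{A bound for almost simple groups}

The following proposition is purely group theoretic, and its notation is independent of $G$. For the orders and automorphisms of the simple groups we refer to \cite{ATLAS} and \cite[Chapter~2]{GLS}.

\begin{proposition}\label{prop_simple}
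Let $\sigma$ be a set of primes congruent to $1$ modulo $4$, and let $A$ be an almost simple group whose socle $T$ is not a $\sigma'$-group. Suppose that $|C_A(x)|_{\sigma'}\le2$ for every $\sigma$-element $x\ne1$ of $A$. Set $n:=|A|_\sigma$ and $M_0:=|T|_{\sigma'}$. Then either $11n\le M_0^2$, or $n=Q(Q+1)/2$ for an integer $Q\ge5$.
\end{proposition}
\begin{proof}
The order of $T$ is divisible by $4$ and by a prime congruent to $3$ modulo $4$. This prime can be taken to be $3$, except for $\Sz(Q)$, where it is a divisor of $Q-1$. Hence $M_0\ge12$, and the first conclusion holds whenever $n\le M_0$.

If $T$ is alternating, sporadic or the Tits group, then $\Out(T)$ is a $2$-group and $n=|T|_\sigma$. For the sporadic groups and the Tits group, the list of orders shows that the primes congruent to $1$ modulo $4$ contribute less than $|T|^{1/2}$ to $|T|$. So $n\le M_0$. Let $T=A_k$, and let $r\in\sigma$ divide $|T|$. An $r$-cycle centralizes no element of order $3$, so $k-2\le r\le k$. There is at most one such prime in $\sigma$, and its square does not divide $k!$. Hence $n=r\le M_0$.

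From now on, $T$ is of Lie type over $\F_Q$, in characteristic $p$. We proceed in three steps.

(i) We show that $n=|T|_\sigma$. Let $r\in\sigma$, so $r\ge5$. If $r$ divides the order of the group of outer diagonal automorphisms, then $T=\PSL_k(Q)$ or $\PSU_k(Q)$, and $r$ divides $\gcd(k,Q-1)$ or $\gcd(k,Q+1)$ respectively. Take $\omega$ of order $r$. Then $\mathrm{diag}(\omega,\omega^{-1},1,\ldots,1)$ gives an element of order $r$ in $T$. It centralizes a subgroup $\SL_2(Q)$ acting on the last two coordinates, contrary to the hypothesis. Therefore the field automorphisms give a Sylow $r$-subgroup of $\Out(T)$. If $r$ divides $[A:T]$, then a conjugate of $A$ in $\Aut(T)$ contains a field automorphism of order $r$. It centralizes a group of the same type over a subfield, whose order is divisible by $3$ or $4$. This is again a contradiction.

(ii) Suppose that $p\notin\sigma$, and write $M_0=w\cdot|T|_p$. By the first paragraph, $w\ge3$. The order formulas show that $|T|<|T|_p^3$, that is, $wn<|T|_p^2$. Hence $27n\le w^3n<M_0^2$.

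(iii) Suppose that $p\in\sigma$, so $p\ge5$ and $Q\equiv1\pmod4$. Unless $T$ is $\PSL_2(Q)$, $\PSL_3(Q)$ or $\PSU_3(Q)$, it has a subgroup of type $A_3$, ${}^2A_3$, $B_2$ or $G_2$ over $\F_Q$, and hence two commuting subgroups of type $A_1$. Then an element of order $p$ commutes with an element of order $3$, which is not allowed.

In $\PSL_3(Q)$ and $\PSU_3(Q)$, the matrices $\mathrm{diag}(\lambda,\lambda,\lambda^{-2})$ give a cyclic subgroup $Z$ that centralizes a subgroup $\SL_2(Q)$. As $\SL_2(Q)$ has elements of orders $3$ and $p$, the group $Z$ is a $\sigma'$-group of order at most $2$. For $\PSL_3(Q)$, the order $(Q-1)/\gcd(3,Q-1)$ of $Z$ is divisible by $4$. For $\PSU_3(Q)$, it is $(Q+1)/\gcd(3,Q+1)$, so $Q=5$. In that case $n=125$ and $M_0=1008$.

Finally, let $T=\PSL_2(Q)$. It has cyclic subgroups of even order $(Q-1)/2$ and of odd order $(Q+1)/2$. Each of them is a $\sigma'$-group or has $\sigma'$-part at most $2$, and the one whose order is divisible by $3$ is a $\sigma'$-group. If both are $\sigma'$-groups, then $n=Q\le M_0$. Otherwise, if $3\mid Q+1$, then $n=Q(Q-1)/4$ and $M_0=2(Q+1)$, so $11n\le M_0^2$. If $3\mid Q-1$, then $n=Q(Q+1)/2$.
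\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Suppose that such a Cayley graph exists. By Lemma \ref{lem_as}, $s$ is odd, $M=2(s+1)\ge16$, and $A:=G/K$ is almost simple. Since $K$ is a central $2$-subgroup, we have $C_A(xK)=C_G(x)/K$ for each $\sigma$-element $x$ of $G$. By \eqref{eqn_cent}, Proposition \ref{prop_simple} applies to $A$, with $|A|_\sigma=n$ and $M_0\le M$. As $M\ge16$, we have
\[
n=\frac{M^2-4M+8}{8}>\frac{M^2}{11}.
\]
Hence $n=Q(Q+1)/2$ with $Q\ge5$. Then $s^2=Q^2+Q-1$ lies strictly between $Q^2$ and $(Q+1)^2$. This contradiction proves the theorem. \qed

\begin{remark}
In the language of \cite{Ghinelli,Ott}, Theorem \ref{thm_main} says that for $s\ge2$ no group has a $((s+1)(s^2+1),s^2+s+1,s+1)$ difference set $D$ that is closed under inversion. Indeed, the eigenvalues of $D$ on $\C[G]$ would be $s^2+s+1$, once, and $\pm s$. Its trace would then be nonzero, so $1\in D$, and $D\setminus\{1\}$ would define a Cayley graph as in the theorem.
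\end{remark}

\section{Generalized quadrangles of orders $(u^2,u^3)$ and $(u^3,u^2)$}

In this section $G$ is a point regular group of a generalized quadrangle with $\{s,t\}=\{u^2,u^3\}$. Thus $s+t=u^2(u+1)$, $\gcd(s,t)=u^2$ and $st+1=(u+1)R$, where
\[
R:=u^4-u^3+u^2-u+1<u^4.
\]
Let $\beta$ be the set of prime divisors of $u+1$. Each prime divisor of $|G|$ lies in exactly one of $\sigma,\tau,\beta$. We have $|G|_\sigma=R/\gcd(5,u+1)$. Modulo a prime in $\sigma$ the integer $u$ has order $10$, so these primes are at least $11$.

\subsection{Proof of Theorem \ref{thm_u} (1)}

Let $(s,t)=(u^2,u^3)$. Then $\tau$ is the set of odd prime divisors of $s+1$, and we set $m:=|G|_\tau=(s+1)/\gcd(2,u+1)$. The first two parts of the next lemma are due to Yoshiara \cite{Yoshiara}.

\begin{lemma}\label{lem_line}
The following hold.
\begin{enumerate}
\item[(1)] If $X\le G$ and $X^\#\subseteq\Delta$, then $|X|$ divides $s+1$.
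\item[(2)] The order of $G$ is coprime to $3$.
\item[(3)] A normal $\beta$-subgroup of $G$ of order at most $s+1$ has order at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Assume that $X\ne1$. The points in $X$ are pairwise collinear, so they lie on a unique line. The group $X$ stabilizes this line and is semiregular on its $s+1$ points.

(2) An element of order $3$ has a conjugate $g\in\Delta$ by Lemma \ref{lem_basic} (4). Then $\la g\ra^\#\subseteq\Delta$, so $3$ divides $u^2+1$, which is absurd.

(3) The nonidentity elements of such a subgroup lie in $\Delta$ by Lemma \ref{lem_basic} (4). By (1), its order divides $(u^2+1)_\beta$, which is at most $2$.
\end{proof}

The nonabelian simple groups of order coprime to $3$ are the Suzuki groups $\Sz(Q)$, with $Q\ge8$ an odd power of $2$ \cite[Chapter~II, Corollary~7.3]{Glauberman}. We need the following facts from \cite{ATLAS,GLS,Suzuki}.
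\begin{enumerate}
\item[(S1)] $\Sz(Q)$ has $(Q-1)(Q^2+1)$ involutions. A Sylow $2$-subgroup has order $Q^2$, and its center is elementary abelian of order $Q$.
\item[(S2)] $\Sz(Q)$ has elements of order $5$. Each is conjugate to all its nontrivial powers, and has a centralizer of order $Q\pm\sqrt{2Q}+1$. This order is $5$ if $Q=8$.
\item[(S3)] The Schur multiplier has order $4$ if $Q=8$, and is trivial otherwise. A nonprincipal irreducible character of a perfect central extension of $\Sz(Q)$ has degree at least $(Q-1)\sqrt{Q/2}$.
\end{enumerate}

\begin{lemma}\label{lem_Osigma2}
We have $O_\sigma(G)=1$.
\end{lemma}
\begin{proof}
Suppose that $G$ has a minimal normal subgroup $N$ that is a $\sigma$-group. It is elementary abelian, say of order $p^a$ with $p\ge11$. We have $R=1+(s+1)(u^2-u)$. By Lemma \ref{lem_basic} (3), the integer $R/|N|$ is less than $s$ and congruent to $1$ modulo $s+1$. So $|N|=R$. In particular, $N$ is a Hall $\sigma$-subgroup and $5\nmid u+1$.

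Let $H$ and $\psi$ be as in Lemma \ref{lem_psi}, so that $|H|=(s+1)(u+1)$ and $\psi(1)=s$. The group $C_H(N)$ is normal in $G$, and its order divides $u+1$ by Lemma \ref{lem_basic} (2). Hence $|C_H(N)|\le2$ by Lemma \ref{lem_line} (3). If $h\in H$ is $\tau$-singular, then $C_N(h)=1$ and $\psi(h)=-1$. So the character $\xi:=1+\psi$, of degree $s+1$, vanishes on $\tau$-singular elements. Since $\Phi(h)=(u+1)(R-s\chi(h))\ge0$, we have
\begin{equation}\label{eqn_psibound}
\psi(h)\cdot|C_N(h)|\le R/s<s\quad\textup{for } h\in H^\#.
\end{equation}
In particular, $\xi$ is faithful. The rest of the proof has three steps.

(i) We show that $J:=O_{\tau'}(H)$ has order at most $2$. Assume that $J\ne1$. For an $H$-orbit $\cO$ of irreducible characters of $J$, let $\xi_\cO$ be the part of $\xi$ that lies over $\cO$. Then $\xi_\cO(h)=\sum_{j\in J}c_j\xi(jh)$, where $\sum_jc_jj$ is the central idempotent of $\C[J]$ belonging to $\cO$. If $h$ is $\tau$-singular, so is every $jh$. Hence $\xi_\cO$ vanishes on $\tau$-singular elements, and restriction to Sylow subgroups shows that $m$ divides $\xi_\cO(1)$.

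The principal orbit occurs in $\xi$, and by faithfulness so does another orbit $\cO$. It follows that $s+1=2m$, so $u$ is odd and $s\ge9$, and that
\[
\xi|_J=m\cdot1_J+e\sum_{\theta\in\cO}\theta,\qquad e\cdot|\cO|\cdot\theta(1)=m
\]
for some integer $e$. As $\theta(1)$ divides both $m$ and $|J|$, the characters in $\cO$ are linear. The set $\cO$ has odd size and is closed under complex conjugation, so one of its members is real, and then all are. Since $\xi$ is faithful, $J$ is an elementary abelian $2$-group, and $|J|=2$ if $|\cO|=1$.

Suppose that $|\cO|>1$. Then $|\cO|\ge5$ because it divides $m$, so $|J|\ge8$. The elements $j\in J^\#$ with $C_N(j)=1$ invert $N$. There are at most two of them, and they have $\xi(j)\le s$. By \eqref{eqn_psibound}, the other elements of $J^\#$ have $\xi(j)\le1+s/11$. Summing over $J^\#$, we obtain
\[
\frac{s+1}2\,(|J|-2)\le2s+(|J|-3)\Big(1+\frac s{11}\Big).
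\]
This fails for $|J|\ge8$ and $s\ge9$.

(ii) We show that $E(H)=1$. Let $X$ be a component of $H$, so $X/Z(X)\cong\Sz(Q)$. By (S3) we have $Z(X)\le J$, so $|Z(X)|\le2$. Take $x\in X$ of order $5$. Since $5\nmid u+1$, we have $5\in\tau$ and hence $C_N(x)=1$. As $p\nmid|X|$, the Brauer character of $N$ is an ordinary character of $X$. Let $\varphi$ be an irreducible constituent of it. The restriction of $\varphi$ to $\la x\ra$ has no principal constituent, so (S2) gives $\varphi(1)+4\varphi(x)=0$. Also $|\varphi(x)|^2\le|C_X(x)|$. If $Q=8$, then $|C_X(x)|\le10$ and $\varphi(1)<14$. If $Q\ge32$, then $|C_X(x)|<2Q$ and $\varphi(1)<8\sqrt{Q/2}$. Both contradict (S3).

(iii) By (i) and (ii), $F(H)=J\times L$ contains its centralizer, where $J$ is central and $L$ is a $\tau$-group. The group $L$ is nilpotent of odd order and semiregular on $N^\#$, so it is cyclic. Hence $|C_H(L)|\le|J|\cdot m\le s+1$, where we use that $J=1$ if $u$ is even. Thus $[H:C_H(L)]\ge u+1$. The linear characters of $L$ that occur in $N\otimes\overline{\F}_p$ are faithful. They are permuted by $H$, and each has stabilizer $C_H(L)$. Therefore $a\ge u+1$ and $R=p^a\ge11^{u+1}>u^4$, a contradiction.
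\end{proof}

We can now finish the proof of Theorem \ref{thm_u} (1). The final count of conjugates is similar to those in \cite{Swartz}.

A normal $\tau$-subgroup has order at most $s+1$. By Lemma \ref{lem_basic} (4), a nonidentity element $g$ of it would have $g^G\subseteq\Delta$, so $\Phi(g)=|G|$, contrary to Lemma \ref{lem_basic} (2). Hence $F(G)$ is a $\beta$-group. If $u=4$, then $|G|=17\cdot25\cdot41$ and the Sylow $41$-subgroup is normal, contrary to Lemma \ref{lem_Osigma2}. So $u\ne4$. For $p\in\beta$, we have $|G|_p=p\,(u+1)_p$ if $p\in\{2,5\}$ and $|G|_p=(u+1)_p$ otherwise. In each case $|G|_p\le s+1$. By Lemma \ref{lem_line} (3), it follows that $|F(G)|\le2$. So $F(G)$ is central, and $G$ has a component $X$.

Write $X/Z(X)\cong\Sz(Q)$ and $\zeta:=|Z(X)|$, and let $k$ be the number of conjugates of $X$. Then $\zeta Q^{2k}\le|G|_2\le2(u+1)$, so $u\ge31$. Let $Y$ be the preimage in $X$ of the center of a Sylow $2$-subgroup of $X/Z(X)$. By (S1), each $y\in Y$ satisfies
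\[
|y^G|\le k\zeta Q^3\le(\zeta Q^{2k})^{3/2}\le(2u+2)^{3/2}\le u^2.
\]
Hence $Y^\#\subseteq\Delta$ by Lemma \ref{lem_basic} (4), and $|Y|$ divides $u^2+1$ by Lemma \ref{lem_line} (1). This is impossible, because $8$ divides $|Y|$. \qed

\subsection{Proof of Theorem \ref{thm_u} (2)}

Let $(s,t)=(u^3,u^2)$. If $u$ is even then $|G|$ is odd, so it suffices to derive a contradiction when $G$ is solvable. We have
\[
m:=|G|_\tau=\frac{u^2-u+1}{\gcd(3,u+1)},\qquad|G|_\beta=(u+1)^2\gcd(15,u+1).
\]
Suppose that $N\ne1$ is a normal $\sigma$-subgroup. By Lemma \ref{lem_basic} (3), the integer $R/|N|$ is less than $u$ and congruent to $R\equiv u^2-2u+2$ modulo $s+1$. This cannot happen, since $u\le u^2-2u+2<s+1$. So $O_\sigma(G)=1$. If $u=2$, then $|G|=27\cdot11$ and the Sylow $11$-subgroup is normal. Hence $u\ge3$, and then $|G|_\sigma\ge R/5>m\ge7$.

Set $K:=O_\beta(G)$, and let $Y/K$ be a minimal normal subgroup of $G/K$. Then $Y=KP$, where $P$ is an elementary abelian $p$-group and $p\in\sigma\cup\tau$. Recall that no element of $G$ is both $\sigma$-singular and $\tau$-singular. If $p\in\tau$, then the Sylow subgroups for the primes in $\sigma$ are semiregular on $(Y/K)^\#$. So $|G|_\sigma$ divides $|P|-1<m$, which is false. Hence $p\in\sigma$.

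By the Frattini argument $G=KN_G(P)$, so $N_G(P)$ has a subgroup $B$ of order $m$. Then $PB$ is a Frobenius group with kernel $P$. Since $O_\sigma(G)=1$, the group $P$ does not centralize $K$. By coprime action, it acts nontrivially on some chief factor $V$ of $G$ inside $K$. As $B$ permutes the nonprincipal linear characters of $P$ semiregularly, we have $\dim V\ge m$. Thus $2^m\le|G|_\beta$. For $u=3,4,5$ the pair $(m,|G|_\beta)$ is $(7,16)$, $(13,125)$, $(7,108)$ respectively. For $u\ge6$ we have $2^{(u^2-u+1)/3}>15(u+1)^2$. Every case is contradictory. \qed

\section{Generalized hexagons of order $s$}

Suppose that $G$ is a point regular group of a generalized hexagon of order $s$. Set $a:=s^2+s+1$ and $b:=s^2-s+1$. These are coprime odd integers, and $|G|=(s+1)ab$. By \cite[Section~6.5]{BCN}, the collinearity graph has eigenvalues
\[
\theta_0=s^2+s,\quad\theta_1=2s-1,\quad\theta_2=-1,\quad\theta_3=-s-1.
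\]
We now let $\sigma$ denote the set of prime divisors of $ab$ other than $3$, and set $\epsilon:=\gcd(3,ab)$. Since $9\nmid ab$, we have $|G|_\sigma=ab/\epsilon$ and $|G|_{\sigma'}=\epsilon(s+1)$.

\begin{lemma}\label{lem_hex1}
Let $c\in\{a,b\}$, and let $p\ne3$ be a prime divisor of $c$. If $g$ is $p$-singular, then $|C_G(g)|$ divides $c$. Moreover, $G$ has at most $a$ conjugacy classes.
\end{lemma}
\begin{proof}
The differences $\theta_0-\theta_j$ for $j=1,2,3$ are $b$, $a$, $(s+1)^2$, and the other differences are $s$, $2s$, $3s$. If $c=a$, then Lemma \ref{lem_proj} gives $\chi_1(g)=\chi_3(g)=0$. So $\chi_2(g)=-1$ and $\Phi(g)=\theta_0-\theta_2=a$. If $c=b$, then likewise $\chi_2(g)=\chi_3(g)=0$ and $\Phi(g)=b$. This gives the first claim.

Modulo $s$ we have $\theta_0\equiv0$ and $\theta_1\equiv\theta_2\equiv\theta_3\equiv-1$. By \eqref{eqn_sum} and \eqref{eqn_Phi}, $\Phi(g)\equiv1\pmod s$ for all $g\ne1$. So every nontrivial class meets $\Delta$, and $|\Delta|=a-1$.
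\end{proof}

\begin{lemma}\label{lem_hex2}
We have $F(G)=1$.
\end{lemma}
\begin{proof}
Let $N\ne1$ be a normal $p$-subgroup. Suppose that $p\in\sigma$ divides $c\in\{a,b\}$. By Lemma \ref{lem_hex1}, $N$ contains a class of size at least $|G|/c\ge s^3+1>c$, whereas $|N|\le c$. So $p\notin\sigma$.

Now let $c=b$ if $3\mid a$, and $c=a$ otherwise. Then $c$ is coprime to $3$. By Lemma \ref{lem_hex1}, the Sylow subgroups for the prime divisors of $c$ are semiregular on $N^\#$, so $c$ divides $|N|-1$. If $s\not\equiv2\pmod3$, then $|N|$ equals $3$ or divides $s+1$, and we get $c\le s<b$. If $s\equiv2\pmod3$, then $a=c<3(s+1)$, so $s=2$; but then $7$ divides $|N|-1$ and $|N|$ divides $9$. Neither is possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hex}]
By Lemma \ref{lem_hex2}, $G$ is not solvable, so $|G|$ is even and $s$ is odd. We count involutions in the manner of Brauer and Fowler \cite{BF}. By Lemma \ref{lem_hex1}, the centralizer of an involution is a $\sigma'$-group, so $G$ has at least $ab/\epsilon$ involutions. By the Frobenius--Schur formula \cite[Chapter~4]{Isaacs}, their number is less than the sum of the degrees of the irreducible characters. By Lemma \ref{lem_hex1} and the Cauchy--Schwarz inequality, this sum is at most $\sqrt{a|G|}$. Hence $(ab/\epsilon)^2<a^2b(s+1)$, that is,
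\[
s^2-s+1<\epsilon^2(s+1).
\]
This forces $\epsilon=3$ and $s\in\{5,7\}$. If $s=5$, then $|G|\equiv2\pmod4$, so $G$ has a subgroup of odd order and index $2$ and is solvable. If $s=7$, then $|G|=456\cdot43$ and the Sylow $43$-subgroup is normal. Both contradict Lemma \ref{lem_hex2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_poly}]
By the Feit--Higman theorem \cite{FH}, a finite thick generalized polygon is a projective plane, a quadrangle, a hexagon or an octagon. For an octagon $2st$ is a square, so $s\ne t$. The first claim therefore follows from Theorems \ref{thm_main} and \ref{thm_hex}. If the incidence graph is a Cayley graph, then it is regular, so $s=t$. The subgroup of index $2$ that preserves the bipartition is point regular, and the first claim applies.
\end{proof}

\end{document}
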